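\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Conj}[The]{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}

\begin{center}
{\Large\bf Smooth Moishezon Families without Fibrewise Projective Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Koll\'ar conjectured that a Moishezon family over the disc with canonical (resp. log terminal) central fibre is fibrewise bimeromorphic to a projective family whose central fibre has singularities of the same kind. He proved the log terminal version for non-uniruled central fibres. We disprove both versions by means of {\it smooth} families, in every relative dimension $n\geq 3$. A finite base change does not repair them. The obstruction is found by carrying the Fubini--Study form of a hypothetical projective model, as a closed positive $(1,\,1)$-current, to a twisted fibration in del Pezzo surfaces of degree one.}

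\section{Introduction}

Let $g:X\to\Delta$ be a proper flat holomorphic map to a disc, with fibres $X_t$. We allow $\Delta$ to be shrunk about $0$ whenever necessary. The map $g$ is called {\it Moishezon} if it is bimeromorphic over $\Delta$ to a projective morphism $V\to\Delta$. Resolution of singularities makes $V$ smooth, but it usually adds components to the central fibre. One would like the bimeromorphic map to be {\it fibrewise}, that is, to induce bimeromorphic maps $X_t\dashrightarrow V_t$ for all $t$, while keeping the singularities of $V_0$ mild. Bimeromorphic questions about the fibres of $g$ would then be reduced to the projective case. The main result in this direction is due to Koll\'ar.

\begin{The}\label{The:Kollar} (Theorem 28 in [Kol22]) Let $g:X\to\Delta$ be flat, proper and Moishezon. Suppose that $X_0$ is log terminal and {\bf not uniruled}. Then $g$ is fibrewise bimeromorphic to a flat projective morphism $V\to\Delta$ such that $V_0$ is log terminal, $V_t$ is terminal for $t\neq0$, and $K_V$ is $\Q$-Cartier.
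\end{The}

The proof runs a minimal model program, which cannot contract a non-uniruled component of the central fibre. Koll\'ar predicted that this hypothesis is unnecessary.

\begin{Conj}\label{Conj:Kollar} ([Kol22]) Let $g:X\to\Delta$ be flat, proper and Moishezon, with $X_0$ canonical (resp. log terminal). Then $g$ is fibrewise bimeromorphic to a flat projective morphism $V\to\Delta$ such that $V_0$ is canonical (resp. log terminal), $V_t$ is terminal for $t\neq0$, and $K_V$ is $\Q$-Cartier.
\end{Conj}

Bimeromorphic embeddings of smooth families were studied by Rao and Tsai [RT21], and fibrewise bimeromorphic maps by Chen, Rao and Tsai [CRT25]. To our knowledge, the uniruled case of the conjecture has remained open even for smooth $g$. We settle it in the negative.

\begin{The}\label{The:main} For every $n\geq3$ there is a proper holomorphic {\bf submersion} $g:X\to\Delta$, with connected fibres of dimension $n$, which is Moishezon and has the following property. If $V\to\Delta$ is a projective morphism bimeromorphic to $g$ over $\Delta$, and $V$ has log terminal singularities, then the support of $V_0$ is {\bf reducible}.

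This property persists over every smaller disc and after every base change $t\mapsto t^k$.
\end{The}

\begin{Cor} Both versions of Conjecture \ref{Conj:Kollar} fail for smooth families in every relative dimension $n\geq3$.
\end{Cor}

Indeed, a model as in the conjecture has irreducible central fibre, and its total space is log terminal near that fibre by inversion of adjunction ([KM98, Theorem 5.50]). Dimension three is the first in which the uniruled case can fail for a smooth family: a uniruled surface $X_0$ has $H^2(X_0,{\cal O})=0$, so an ample line bundle on it extends to a neighbourhood.

Our use of currents resembles that in Popovici's proof that strongly Gauduchon manifolds are stable under modifications [Pop10]. A closed positive $(1,\,1)$-current can cross a modification in both directions, by direct image and by pulling back its local potentials, and what is gained or lost on the way is carried by exceptional divisors. We apply this to the Fubini--Study form of $V$. Our manifold $X$ is fibred in rational surfaces, with a monodromy that forces the resulting current to be, locally over the base, the curvature of a singular volume form $\mu$. We show that $\mu$ has infinite mass, although it has no pole along any divisor that could lie on $V$ if $V_0$ were irreducible. This is impossible on a log terminal space.

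The estimates along divisors use methods from birational rigidity. For horizontal divisors we use the Noether--Fano argument for del Pezzo surfaces of degree one (see [Isk96]). The use of log canonical thresholds for vertical divisors follows Park [Par01] and Cheltsov [Che08], and Lemma \ref{Lem:surface} is a standard estimate of that kind. Fibres with a cuspidal anticanonical curve need the additional argument of Lemma \ref{Lem:vertical}. Related obstructions to the existence of models of Fano type were found by Krylov [Kry18] and Koll\'ar [Kol17].

\section{Construction of the family}

Let $F$ be the blow-up of $\PP^2$ at eight distinct points, no four on a line and no seven on a conic. We use the following classical facts ([Dol12, Chapter 8]). The divisor $-K_F$ is nef, $K_F^2=1$, and the anticanonical model of $F$ is a sextic
\begin{equation}\label{eqn:W}
\eta^2=\xi^3+a_4(s_0,s_1)\,\xi+a_6(s_0,s_1)\qquad\mbox{in }\ \PP(1,1,2,3).
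\end{equation}
The anticanonical curves of this model are the irreducible cubics obtained by fixing $(s_0:s_1)$. One of them is cuspidal exactly when the resultant $\Res=\Res(a_4,a_6)$ vanishes. When $-K_F$ is ample, the {\it Bertini involution} $\eta\mapsto-\eta$ acts as $-1$ on $K_F^{\perp}\subset H^2(F,\Z)$. We say that $F$ is of

\vspace{1ex}

\noindent {\it type I} if (\ref{eqn:W}) is smooth and $\Res\neq0$;

\noindent {\it type II} if its only singularity is one ordinary double point and $\Res\neq0$;

\noindent {\it type III} if it is smooth and $\gcd(a_4,a_6)$ is linear.

\vspace{1ex}

Fix affine coordinates $(x,y)$ on $\PP^2$, and let $p_\infty$ be the point at infinity of the $y$-axis. Given distinct numbers $x_1,\dots,x_8$ and binary quadratic forms $y_1,\dots,y_8$, let $F_z$ be the blow-up of the points $(x_i,y_i(z))$. Up to rescaling $y$, it depends only on $z\in\PP^1$.

\begin{Lem}\label{Lem:choice} The $x_i$ and $y_i$ can be chosen so that:

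\noindent $(a)$ every $F_z$ is of type I, II or III, and $F_{(1:0)}$ is of type I;

\noindent $(b)$ at the points $z$ of type III, $\Res$ has a simple zero as a function of $z$;

\noindent $(c)$ for general $z$, no anticanonical curve of $F_z$ is singular at $p_\infty$.
\end{Lem}

\noindent{\it Proof.} In the space $\C^{12}$ of pairs $(a_4,a_6)$, the hypersurface $\Res=0$ is irreducible and its general point is of type III. The singular sextics form another irreducible hypersurface. Its general member has a single ordinary double point, because a general singular cubic section of a quadric cone, away from the vertex, has a single node. Thus the pairs that are of none of the three types form a set of dimension at most $10$.

Let ${\cal A}\subset(\C^2)^8$ be the set of configurations with distinct $x_i$. Those with four points on a line or seven on a conic have codimension at least two. Each of the remaining surfaces has a finite automorphism group and finitely many contractions to $\PP^2$. Its isomorphism class therefore has dimension $4$ in $\C^{12}$ and dimension $8$ in ${\cal A}$. Hence the configurations of none of the three types have dimension at most $10-4+8=\dim{\cal A}-2$.

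At a point of type III we have $d\Res\neq0$ on $\C^{12}$. Every small deformation of $F$ is induced by moving the eight points, by the stability of $(-1)$-curves [Kod63]. So $d\Res\neq0$ on ${\cal A}$ too.

These properties persist on the slice $\C^8\subset{\cal A}$ obtained by fixing general $x_i$, and they are invariant under rescaling $y$. A general conic $(y_1:\dots:y_8):\PP^1\to\PP^7$ avoids the bad set of codimension two and is transversal to the locus of type III. This gives $(a)$ and $(b)$. Finally, $(c)$ is a non-empty Zariski open condition on ${\cal A}$, since the anticanonical curves of a surface of type I have only finitely many singular points in all. \hfill$\Box$

\vspace{2ex}

Let $C$ be an elliptic curve and $L$ a line bundle of degree two on $C$. Choose a basis $\sigma_0,\sigma_1$ of $H^0(C,L)$ such that $\sigma_0$ has simple zeros. Let $A$ be an abelian variety of dimension $n-3$, fix an integer $k\geq1$, and set
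$$B=C\times A\times\Delta.$$
In the $\PP^2$-bundle over $B$ compactifying ${\cal O}\oplus L^2$, the eight sections
$$\big(x_i,\ y_i(\sigma_0,\,t^k\sigma_1)\big)$$
are disjoint. Blowing them up gives a proper submersion $X'\to B$. Its fibre is $F_z$, with $z=(\sigma_0:t^k\sigma_1)$, except over $\{\sigma_0=t=0\}$, where the eight points become collinear.

We now twist $X'$. Cover $C$ by two annuli $C_1,C_2$ whose intersection is a disjoint union of two annuli $N,N'$, with $\sigma_0$ nowhere zero on $\overline N$. For $\Delta$ small, the fibres over $N\times A\times\Delta$ are of type I, and their Bertini involutions define a holomorphic involution $\tau$ of that part of $X'$. Glue the restrictions of $X'$ over $C_1$ and $C_2$ by $\tau$ over $N$ and by the identity over $N'$. We obtain proper submersions
$$f:X\longrightarrow B,\qquad g:X\longrightarrow\Delta.$$
The family $g$ for general $k$ is the base change of the one for $k=1$. We treat all $k$ at once.

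\begin{Lem}\label{Lem:Pic} The morphism $g$ is Moishezon. Moreover, for every line bundle $H$ on $X$ there is an integer $m$ such that $H\simeq-mK_X$ on $X_U:=f^{-1}(U)$ for every small polydisc $U\subset B$.
\end{Lem}

\noindent{\it Proof.} On fibres of type I the divisor $-3K$ is very ample. So $X$ is bimeromorphic to its image in $\PP(f_{\star}{\cal O}(-3K_{X/B}))$. This image is projective over $B$, hence over a smaller disc.

By construction, $\tau^{\star}$ belongs to the monodromy group of $R^2f_{\star}\Z$. Its invariants in $H^2(F,\Z)=\Z K_F\oplus K_F^{\perp}$ are $\Z K_F$. Hence $c_1(H)$ restricts to a multiple of $K_F$ on the fibres. Since $X_U$ is a blow-up of $\PP^2\times U$ along disjoint sections, its line bundles are determined by their classes on one fibre. \hfill$\Box$

\vspace{2ex}

Fix a zero $o$ of $\sigma_0$ and put $Z=\{o\}\times A\times\{0\}$, which has codimension two in $B$. Near $o$ we trivialise $L$ by $\sigma_1$ and use the coordinate $u=\sigma_0/\sigma_1$. For a small polydisc $U$ centred on $Z$, the manifold $X_U$ is then the blow-up of $\PP^2\times U$ along the sections
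\begin{equation}\label{eqn:local}
x=x_i,\qquad y=y_i(u,t^k),\qquad i=1,\dots,8.
\end{equation}

\section{Proof of Theorem \ref{The:main}}

A {\it divisor over} a manifold $M$ is a prime divisor $E$ on a smooth modification $\widetilde M\to M$. Its image in $M$ is its {\it centre}, and we put $a(E)=1+\ord_EK_{\widetilde M/M}$. For an effective $\Q$-divisor $D$, the pair $(M,D)$ is {\it log canonical} (lc) at $p$ if $a(E)\geq\ord_ED$ whenever the centre of $E$ contains $p$. This condition is convex in $D$. We use two standard facts (see [Kol97]):

\vspace{1ex}

\noindent $\bullet$ if $\mult_pD\leq1$, then $(M,D)$ is lc at $p$;

\noindent $\bullet$ {\it inversion of adjunction}: if $S$ is a smooth hypersurface not contained in $D$ and $(S,D_{|S})$ is lc at $p$, then $(M,S+D)$ is lc at $p$.

\vspace{1ex}

Let $\Phi:X\dashrightarrow\PP^d$ be any meromorphic map that is non-constant on the general fibre of $f$. Take the inverse image of the Fubini--Study form on a modification that resolves $\Phi$, and then its direct image on $X$. This is a closed positive $(1,\,1)$-current $T$. Since $X$ is smooth, $\Phi$ is given by sections $\theta_0,\dots,\theta_d$ of a line bundle $H$ with no common divisor, and $T$ has local potentials $\frac12\log\sum|\theta_j|^2$. The inverse image of $T$ on a modification has generic Lelong number
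$$\nu(T,E)=\min_j\,\ord_E\theta_j$$
along a divisor $E$.

Let $U$ be a small polydisc centred at a point $b\in Z$. By Lemma \ref{Lem:Pic}, we may regard the $\theta_j$ as sections of $-mK_X$ on $X_U$. Here $m\geq1$, because $\Phi$ is non-constant on the general fibre. Thus
$$\mu=\Big(\sum_j|\theta_j|^2\Big)^{-1/m}$$
is a volume form with poles on $X_U$. Near a general point of a divisor $E=\{\zeta=0\}$ over $X_U$, its density is comparable to
\begin{equation}\label{eqn:order}
|\zeta|^{2(a(E)-1-\nu(T,E)/m)}.
\end{equation}
The proof rests on two statements about $\mu$.

\begin{The}\label{The:nopoles} If $E$ is a divisor over $X_U$ whose image in $U$ has codimension at most one, then $a(E)-\nu(T,E)/m\geq1$. In other words, $\mu$ has no pole along $E$.
\end{The}

\begin{The}\label{The:mass} For every neighbourhood $U'\subset U$ of $b$, we have $\int_{X_{U'}}\mu=+\infty$.
\end{The}

We first work on a single fibre, and then on a one-parameter family of fibres.

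\begin{Lem}\label{Lem:surface} Let $F$ be of type I, II or III, and let $D\equiv-K_F$ be an effective $\Q$-divisor. Then $(F,D)$ is lc at every point $p$ that is not the cusp of an anticanonical curve. If an irreducible anticanonical curve is smooth at $p$, then $\mult_pD\leq1$.
\end{Lem}

\noindent{\it Proof.} Let $\Gamma$ be an anticanonical curve through $p$. Suppose first that $\Gamma$ is irreducible. Write $D=\alpha\Gamma+\Omega$, where $\Omega\geq0$ does not contain $\Gamma$. Then
\begin{equation}\label{eqn:mult}
\mult_p\Omega\leq\Omega\cdot\Gamma=1-\alpha.
\end{equation}
This proves the last assertion. It also shows that, near $p$, $D$ is a convex combination of $\Gamma$ and a divisor of multiplicity at most one. Both are lc at $p$ if $\Gamma$ is smooth or nodal there.

Otherwise $F$ is of type II and $\Gamma=R+\Gamma'$, where $R$ is the $(-2)$-curve and $\Gamma'$ is a $(-1)$-curve meeting it transversally at two points. Write $D=\alpha\Gamma'+\beta R+\Omega$, with $\Omega$ containing neither curve. We have
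$$0\leq\Omega\cdot R=2\beta-2\alpha,\qquad 0\leq\Omega\cdot\Gamma'=1+\alpha-2\beta,$$
so $\alpha\leq\beta\leq1$. If $\alpha=1$, then $D=\Gamma$ near $p$, which is lc. If not, convexity allows us to replace $D$ by $(D-\alpha\Gamma)/(1-\alpha)$, and so to assume that $\alpha=0$. Then $\beta\leq1/2$, $\Omega\cdot R\leq1$ and $\Omega\cdot\Gamma'\leq1$. At points of $R$ the pair $(F,R+\Omega)$ is lc by inversion of adjunction. At points of $\Gamma'\setminus R$ we have $\mult_pD\leq1$. \hfill$\Box$

\begin{Lem}\label{Lem:vertical} Let $M$ be a smooth proper family of surfaces over a disc with parameter $r$. Suppose that its central fibre $F$ is of type I or II, or that it is of type III and $\Res$ has a simple zero at $r=0$. Let $\theta$ be a section of $-mK_M$ with $\theta_{|F}\not\equiv0$. Then every divisor $E$ over $M$ with centre in $F$ satisfies
$$a(E)-\frac1m\,\ord_E\theta\geq1.$$
\end{Lem}

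\noindent{\it Proof.} Put $v=\ord_Er\geq1$. If the centre of $E$ is not the cusp of an anticanonical curve, Lemma \ref{Lem:surface} and inversion of adjunction give the stronger bound $a(E)-\frac1m\ord_E\theta\geq v$. So assume that $F$ is of type III and that the centre is the cusp $q$.

Write $M$ in the form (\ref{eqn:W}), with coefficients depending on $r$. Set $s_1=1$ and $s=s_0$, with $q$ at the origin. Since $F$ is smooth, $s=0$ is a simple root of $a_6$ at $r=0$. After translating $s$ by a function of $r$, we have $a_6=0$ along $s=0$. By the assumption on $\Res$, the restriction of $a_4$ to $s=0$ has a simple zero, and we take it as the parameter $r$. Then $(\xi,\eta,r)$ are coordinates on $M$ at $q$, and
$$s=(\mbox{unit})\cdot(\eta^2-\xi^3-r\xi).$$
In the local frame $s_1^m$ we can write
\begin{equation}\label{eqn:expansion}
\theta=\sum c_{hlij}\,r^hs^l\xi^i\eta^j,\qquad j\leq1,\quad l+2i+3j\leq m.
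\end{equation}
Some coefficient with $h=0$ is non-zero, because $\theta_{|F}\not\equiv0$.

We choose weights adapted to $E$. Let $w(r)=v$. If $v=1$, let $w(\xi)=w(\eta)=1$. If $v\geq2$, let
$$w(\xi)=2\kappa,\quad w(\eta)=3\kappa,\qquad\kappa=\min\Big\{\frac{\ord_E\xi}2,\ \frac{\ord_E\eta}3,\ \frac v4\Big\}.$$
In both cases $w(\xi)\leq\ord_E\xi$ and $w(\eta)\leq\ord_E\eta$. Up to a constant, the part of lowest weight of $s$ is
$$\bar s=\left\{\begin{array}{ll}
\eta^2-r\xi&\mbox{if } v=1,\\
\eta^2-\xi^3-r\xi&\mbox{if } v\geq2\mbox{ and }\kappa=v/4,\\
\eta^2-\xi^3&\mbox{if } v\geq2\mbox{ and }\kappa<v/4.
\end{array}\right.$$
In each case, $\C[\xi,\eta,r]$ is free over the polynomial ring $\C[r,\bar s,\xi]$ with basis $1,\eta$. So there is no cancellation among the lowest parts of the terms of (\ref{eqn:expansion}). A term with $h=0$ has weight at most $m\,w(s)$, hence $w(\theta)\leq m\,w(s)$. It follows that
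\begin{equation}\label{eqn:delta}
\delta:=w(\xi)+w(\eta)+w(r)-\frac{w(\theta)}m\geq1.
\end{equation}
Indeed, $\delta\geq3-2$ if $v=1$, while $\delta\geq v-\kappa\geq3v/4$ if $v\geq2$.

Let $P(\xi,\eta)\not\equiv0$ be the lowest part of $\theta$, evaluated at $r=1$. We claim that $(\C^2,\frac1m\operatorname{div}P)$ is lc, except possibly at the origin in the third case. Put $r=1$ in $\bar s$ as well, and consider a point $p$ on a level curve $\Gamma=\{\bar s=c\}$. This curve is irreducible, and it is smooth or nodal at $p$ apart from the stated exception. Write $P=(\bar s-c)^{l}P'$ with $P'_{|\Gamma}\not\equiv0$. By (\ref{eqn:expansion}), $P'_{|\Gamma}$ is a combination of monomials $\xi^i\eta^j$ with $2i+3j\leq m-l$. It therefore has a pole of order at most $m-l$ at the single point at infinity of $\Gamma$, and so at most $m-l$ zeros. Hence $\mult_pP'\leq m-l$, and the claim follows by convexity, as after (\ref{eqn:mult}).

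The numbers $12w(\xi)$ and $12w(\eta)$ are integers. Make the generically finite substitution
$$\xi=\rho^{12w(\xi)}\xi',\qquad\eta=\rho^{12w(\eta)}\eta',\qquad r=\rho^{12v}.$$
Let $E'$ be a divisor above $E$, with ramification index $e$. Then $\ord_{E'}\rho=e/12$, and $\xi',\eta'$ have non-negative order along $E'$. So $E'$ has a centre in the plane $\{\rho=0\}$ of the $(\xi',\eta',\rho)$-space. In the third case one of $\xi',\eta'$ has order zero, so this centre is not the origin.

The form $\Psi=(d\xi\wedge d\eta\wedge dr)^m/\theta$ pulls back to a constant times
$$\rho^{12m\delta}\cdot\frac{(d\xi'\wedge d\eta'\wedge d\rho/\rho)^m}{\widetilde\theta},$$
where $\widetilde\theta$ is holomorphic and equals $P(\xi',\eta')$ on $\{\rho=0\}$. By the claim and inversion of adjunction, the second factor has order at least $-m$ along $E'$. The number $m+\ord\Psi$ is multiplied by $e$ on passing from $E$ to $E'$. Consequently,
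$$e\,\big(m\,a(E)-\ord_E\theta\big)\geq12m\delta\,\ord_{E'}\rho=e\,m\,\delta,$$
and (\ref{eqn:delta}) finishes the proof. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:nopoles}.} By generic smoothness, the numbers $a(E)$ and $\ord_E\theta_j$ do not change when we cut by the inverse image of a general coordinate slice of $U$ transversal to the image of $E$.

If $E$ dominates $U$, we may thus work on a general fibre $F$. There the $\theta_j$ span a subsystem of $|-mK_F|$ with no fixed component. Let $m_i$ be its multiplicities at the centres of a sequence of point blow-ups, and let $e_i$ be the total transforms of the exceptional curves. Two general members give $\sum m_i^2\leq m^2K_F^2=m^2$, so $m_i\leq m$. The number $a(E)-1-\nu(T,E)/m$ is a coefficient of the divisor $\sum(1-m_i/m)e_i$, which is effective.

If $E$ dominates a hypersurface $W\subset U$, restrict to a general small disc transversal to $W$ at a general point. Some $\theta_j$ is not identically zero on the fibre $F$ over this point, because the $\theta_j$ have no common divisor. The point is not in $Z$, so $F$ is of type I, II or III. If it is of type III, then $W$ lies in a fibre of the map $z=(u:t^k)$ over a point other than $(1:0)$. This map is a submersion where $t\neq0$, so it sends our disc isomorphically into $\PP^1$. Hence $\Res$ has a simple zero by Lemma \ref{Lem:choice}$(b)$. In all cases Lemma \ref{Lem:vertical} applies to $\theta_j$, and we conclude using $\nu(T,E)\leq\ord_E\theta_j$. \hfill$\Box$

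\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:mass}.} We use the description (\ref{eqn:local}), and denote by $\lambda$ local coordinates on $A$ centred at $b$. In the frame given by the coordinates, each $\theta_j$ is a polynomial of degree at most $3m$ in $(x,y)$, with coefficients holomorphic on $U$, that vanishes to order at least $m$ along the eight sections. Give $x,\lambda,y,u,t$ the weights $0,0,2k,k,1$. The equations (\ref{eqn:local}) are homogeneous, so every homogeneous component of $\theta_j$ has the same vanishing property.

Consider a non-zero component of weight $w$. For general $(u,t,\lambda)$ it defines a member of $|-mK_{F_z}|$. Its degree in $y$ is at most $w/2k$, so its multiplicity at $p_\infty$ is at least $3m-w/2k$. By Lemmas \ref{Lem:choice}$(c)$ and \ref{Lem:surface}, this multiplicity is at most $m$. Hence $w\geq4km$.

Fix a small $\varepsilon_0>0$ and consider, as $\varepsilon\to0$, the sets
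$$Q_\varepsilon=\{|x|<1,\ \ |\lambda|<\varepsilon_0,\ \ |y|<\varepsilon^{2k},\ \ |u|<\varepsilon^k,\ \ |t|<\varepsilon\}.$$
Up to sets of measure zero, they are subsets of $X_{U'}$. The Schwarz lemma gives $|\theta_j|=O(\varepsilon^{4km})$ on $Q_\varepsilon$, and the Euclidean volume of $Q_\varepsilon$ is a constant times $\varepsilon^{6k+2}$. Thus, for some $c>0$ and all small $\varepsilon$,
$$\int_{Q_\varepsilon}\mu\ \geq\ c\,\varepsilon^{6k+2-8k}\ \geq\ c.$$
The $Q_\varepsilon$ decrease to a set of measure zero, so $\mu$ is not integrable. \hfill$\Box$

\vspace{2ex}

\noindent{\it End of the proof of Theorem \ref{The:main}.} By Lemma \ref{Lem:Pic}, the submersion $g$ is Moishezon. Suppose that $V\subset\PP^d\times\Delta$ is log terminal and bimeromorphic to $X$ over $\Delta$, and that $V_0$ has irreducible support. Let $\Phi:X\dashrightarrow\PP^d$ be the induced map.

The meromorphic map $V\dashrightarrow C\times A$ is holomorphic. Indeed, log terminal singularities are rational, so a resolution $\varphi:\widetilde V\to V$ of this map has $R^1\varphi_{\star}{\cal O}=0$, and hence $R^1\varphi_{\star}\Z=0$. Near each fibre of $\varphi$ the map therefore lifts to $\C^{n-2}$, and it descends to $V$ by normality. We obtain a proper surjective holomorphic map $\pi:V\to B$.

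After shrinking $\Delta$, only finitely many prime divisors of $V$ have image of codimension at least two in $B$, since they are components of the locus where the fibres of $\pi$ have dimension at least three. None of these images is $Z$. For a divisor mapping onto $Z$ would be the support of $V_0$, whereas $V_0$ maps onto $C\times A\times\{0\}$. As $Z$ is irreducible of codimension two, we can choose $b\in Z$ and a polydisc $U$ centred at $b$ that misses all these images. Theorem \ref{The:nopoles} now shows that $\mu$ has no pole along any prime divisor of $\pi^{-1}(U)$.

Take a point of $\pi^{-1}(U)$ at which, say, the $j$-th homogeneous coordinate does not vanish. Near this point the functions $\theta_i/\theta_j$ are holomorphic, so $\mu$ is comparable to $|\theta_j^{-1}|^{2/m}$. The meromorphic $m$-canonical form $\theta_j^{-1}$ thus has no polar divisor there, and is holomorphic on the regular locus. Since $V$ is log terminal, its pullback to a log resolution has order greater than $-m$ along every exceptional divisor. Hence $|\theta_j^{-1}|^{2/m}$ is locally integrable. By properness of $\pi$, for every relatively compact neighbourhood $U'\subset U$ of $b$ we get
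$$\int_{X_{U'}}\mu=\int_{\pi^{-1}(U')}\mu<+\infty.$$
This contradicts Theorem \ref{The:mass}. The argument applies to every $k\geq1$ and every sufficiently small disc, which gives the last assertion of the theorem. \hfill$\Box$

\vspace{4ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent[Che08]\, I. Cheltsov --- {\it Log Canonical Thresholds of del Pezzo Surfaces} --- Geom. Funct. Anal. {\bf 18} (2008), 1118-1144.

\vspace{1ex}

\noindent[CRT25]\, J. Chen, S. Rao, I-H. Tsai --- {\it Characterization of Fiberwise Bimeromorphism and Specialization of Bimeromorphic Types I: Locally Moishezon Case} --- arXiv:2506.12670.

\vspace{1ex}

\noindent[Dol12]\, I. Dolgachev --- {\it Classical Algebraic Geometry: A Modern View} --- Cambridge University Press, 2012.

\vspace{1ex}

\noindent[Isk96]\, V. A. Iskovskikh --- {\it Factorization of Birational Maps of Rational Surfaces from the Viewpoint of Mori Theory} --- Russian Math. Surveys {\bf 51} (1996), 585-652.

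\vspace{1ex}

\noindent[KM98]\, J. Koll\'ar, S. Mori --- {\it Birational Geometry of Algebraic Varieties} --- Cambridge Tracts in Mathematics {\bf 134}, 1998.

\vspace{1ex}

\noindent[Kod63]\, K. Kodaira --- {\it On Stability of Compact Submanifolds of Complex Manifolds} --- Amer. J. Math. {\bf 85} (1963), 79-94.

\vspace{1ex}

\noindent[Kol97]\, J. Koll\'ar --- {\it Singularities of Pairs} --- Proc. Sympos. Pure Math. {\bf 62}, Part 1 (1997), 221-287.

\vspace{1ex}

\noindent[Kol17]\, J. Koll\'ar --- {\it Conic Bundles That Are Not Birational to Numerical Calabi--Yau Pairs} --- \'Epijournal G\'eom. Alg\'ebrique {\bf 1} (2017).

\vspace{1ex}

\noindent[Kol22]\, J. Koll\'ar --- {\it Moishezon Morphisms} --- Pure Appl. Math. Q. {\bf 18} (2022); arXiv:2102.02614.

\vspace{1ex}

\noindent[Kry18]\, I. Krylov --- {\it Rationally Connected Non-Fano Type Varieties} --- Eur. J. Math. {\bf 4} (2018).

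\vspace{1ex}

\noindent[Par01]\, J. Park --- {\it Birational Maps of del Pezzo Fibrations} --- J. Reine Angew. Math. {\bf 538} (2001), 213-221.

\vspace{1ex}

\noindent[Pop10]\, D. Popovici --- {\it Stability of Strongly Gauduchon Manifolds under Modifications} --- arXiv:1009.5408.

\vspace{1ex}

\noindent[RT21]\, S. Rao, I-H. Tsai --- {\it Deformation Limit and Bimeromorphic Embedding of Moishezon Manifolds} --- Commun. Contemp. Math. {\bf 23} (2021); arXiv:1901.10627.

\end{document}
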